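\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cst}{\mathrm{cst}.\,}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\QED}{\hfill\textbf{QED}\medskip}

\title{Bell correlations and nuclearity for widely separated regions in chiral conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
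We prove that in every chiral conformal field theory with the split property, the vacuum satisfies all Bell inequalities with $n$ settings per observer, and any number of outcomes, once the distance between the observers exceeds a polynomial in $n$. In particular, the violation of the CHSH inequality ends at a finite distance, although the entanglement persists. The proof rests on a two-sided estimate which says that distant vacuum fluctuations are almost independent, however rare they are. The same estimate shows that the split property implies $\Tr\, e^{-\beta L_0}<\infty$ for all $\beta$ above a universal constant. This is a converse to the usual derivation of the split property from nuclearity. Nothing is assumed about the field content of the theory.
\end{abstract}

\section{Introduction}

Two observers in spacelike separated regions $A$ and $B$ are said to see Bell correlations in a state if no local hidden variable model reproduces the statistics of their measurements. Summers and Werner showed that the vacuum of a quantum field violates the CHSH inequality maximally when the regions touch~\cite{SW87,SW88}. For distant regions one has upper bounds. In a massive theory the violation decays exponentially~\cite{SW87,SW95}. So does the relative entanglement entropy under a nuclearity assumption~\cite{HS}, and Hollands, Islam and Sanders obtained such a bound for Dirac fields on ultrastatic spacetimes~\cite{HIS}. On the other hand, the entanglement never disappears~\cite{HC,VW}, and post-selection can turn it into a Bell violation~\cite{RRS}.

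Halvorson and Clifton~\cite{HC} left open whether the vacuum itself retains some Bell correlation at every distance; see also~\cite{Summers}. An estimate on the size of the correlations cannot decide this, because the states violating the CHSH inequality are norm dense~\cite{HC}. For the same reason, clustering gives only approximate Bell inequalities in lattice systems~\cite{Vieira}.

In this article we answer the question, in the negative, for all M\"obius covariant nets with the split property. These include all diffeomorphism covariant chiral theories~\cite{MTW}, such as the Virasoro and loop group models. For two intervals of length $\ell$ at distance $L$, we find that every experiment with $n$ settings per observer has an exact local hidden variable model if $L\ge \cst n^{30}\ell$ (Thm.~\ref{thm:Bell}).

The main step is a comparison of the vacuum $\omega$ with the product state $\omega_\otimes$ of its restrictions to $A$ and $B$. For every observable $0\le X\le 1$ of the joint system,
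\[
\omega(X)\le \cst \omega_\otimes(X)^{1-\epsilon},\qquad
\omega_\otimes(X)\le \cst \omega(X)^{1-\epsilon},
\]
where $\epsilon$ is of order $\ell/L$ (Thm.~\ref{thm:Holder}). These are analogues of hypercontractivity and reverse hypercontractivity in probability theory, see e.g.~\cite{MOS}. Unlike cluster estimates, they remain informative for arbitrarily improbable events.

The comparison has a second consequence. Bounds on entanglement such as those in~\cite{HS,HIS} rely on nuclearity, and nuclearity implies the split property~\cite{BW,BDL90,DLR,BDL}. We show that conversely the split property implies the trace class condition at low temperature (Thm.~\ref{thm:trace}). We are not aware of an earlier proof of this implication. The closest results we know of are the compactness of the modular maps of a split inclusion~\cite{BDL90}, the analysis of second quantized nets in~\cite{DLR}, and the construction of a vertex operator algebra from a diffeomorphism covariant net~\cite{HT}.

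Physically, Thm.~\ref{thm:Bell} says that two observers with a given number of measurement settings cannot certify the entanglement of the vacuum by a Bell test if they are too far apart. Neither better detectors nor a larger number of runs will help.

Our method needs a conformal Hamiltonian with integer spectrum. It extends to higher dimensional theories obeying Huygens' principle (Remark~\ref{rem:Huygens}), but it does not cover massive theories or general non-chiral conformal theories. We also do not obtain the trace class condition at high temperature.

\section{Chiral quantum field theory on the circle}
\label{sec:nets}

We first recall the framework; see~\cite{GF,BDL} for details. An interval is an open, connected, non-empty and non-dense subset $I$ of the unit circle $S^1$, and $I'$ is the interior of its complement. A M\"obius covariant net assigns to each interval a von Neumann algebra $\sA(I)$ on a Hilbert space $\sH$, such that:
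\begin{enumerate}
\item $\sA(I)\subset\sA(J)$ if $I\subset J$, and the algebras of disjoint intervals commute.
\item The net is covariant under a strongly continuous unitary representation of the M\"obius group $PSU(1,1)$, and the generator $L_0$ of rotations is non-negative.
\item Up to a phase there is a unique invariant unit vector $\Omega$, and it is cyclic for the net.
\end{enumerate}
We write $\omega=\langle\Omega,\,\cdot\,\Omega\rangle$. It is a standard consequence that $L_0$ has spectrum in $\{0,1,2,\dots\}$ and kernel $\mathbb C\Omega$. Furthermore, $\Omega$ is cyclic and separating for each $\sA(I)$, one has $\sA(I)'=\sA(I')$, and $\sA(I)$ is generated by the algebras of the intervals whose closure lies in $I$. Unless $\sH=\mathbb C\Omega$, the local algebras are factors of type III$_1$. We denote the modular operator and conjugation of $(\sA(I),\Omega)$ by $\Delta_I$ and $J_I$.

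Throughout the article we assume the \emph{split property}: whenever $\overline{I_0}\subset I_1$, there is a type I factor $\sN$ with $\sA(I_0)\subset\sN\subset\sA(I_1)$. This is automatic for diffeomorphism covariant nets~\cite{MTW}. It implies that the local algebras are injective~\cite{DLR}.

Let $A,B$ be intervals with disjoint closures. Each of them spans a geodesic in the Poincar\'e disc, and we let $d=d(A,B)$ be the hyperbolic distance between the two geodesics. Set $I(s):=\{e^{\ri\alpha}:|\alpha|<s\}$. A M\"obius transformation brings the pair into the position
\begin{equation}\label{eq:position}
A=I(s),\qquad B=-I(s),\qquad \sin s=1/\cosh(d/2).
\end{equation}
For two intervals of length $\ell$ at distance $L$ on a light ray, $\cosh(d/2)=1+L/\ell$.

By the split property, the map $ab\mapsto a\otimes b$ extends to an isomorphism
\[
\iota:\ \sM:=\sA(A)\vee\sA(B)\longrightarrow \sA(A)\,\bar\otimes\,\sA(B).
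\]
The product state on $\sM$ is $\omega_\otimes:=(\omega\otimes\omega)\circ\iota$.

We shall use one result of Buchholz, D'Antoni and Longo~\cite[Sec.~3]{BDL}. The map $\Delta_B^{1/4}b\Omega\mapsto\Delta_{A'}^{1/4}b\Omega$, $b\in\sA(B)$, extends to the bounded operator
\begin{equation}\label{eq:BDL}
T=V_1\,e^{-dL_0}\,V_2,
\end{equation}
where $V_1,V_2$ are unitaries representing M\"obius transformations.

\section{Bell correlations and main results}

An \emph{experiment with $n$ settings} consists of finite families of positive operators $P^x_a\in\sA(A)$ and $Q^y_b\in\sA(B)$, for $x,y=1,\dots,n$, with $\sum_aP^x_a=\sum_bQ^y_b=1$. The number of outcomes $a,b$ is not restricted.

\begin{mydef}
The experiment is called local if there is a joint probability distribution of outcomes $(a_1,\dots,a_n,b_1,\dots,b_n)$ in which, for all $x,y,a,b$, the event $\{a_x=a,\ b_y=b\}$ has probability $\omega(P^x_aQ^y_b)$.
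\end{mydef}

This is equivalent to the existence of a local hidden variable model, and to the validity of all Bell inequalities~\cite{Fine}. Our main result is:

\begin{theorem}\label{thm:Bell}
For every M\"obius covariant net with the split property there is a constant $d_1$ such that, if
\[
d(A,B)\ \ge\ d_1+60\log n,
\]
then every experiment with $n$ settings in $A$ and $B$ is local.
\end{theorem}

The maximal Bell correlation of Summers and Werner is
\[
\mathsf B(d):=\sup\tfrac12\,\omega\big(A_1(B_1+B_2)+A_2(B_1-B_2)\big),
\]
where $A_i\in\sA(A)$ and $B_j\in\sA(B)$ range over self-adjoint contractions. By covariance it depends only on $d$. The CHSH inequality is the statement $\mathsf B(d)=1$.

\begin{corollary}\label{cor:CHSH}
If $\sH\ne\mathbb C\Omega$, there is a critical distance $0<d_c<\infty$ such that $\mathsf B(d)>1$ for $d<d_c$ and $\mathsf B(d)=1$ for $d>d_c$.
\end{corollary}

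The second result concerns nuclearity.

\begin{theorem}\label{thm:trace}
There is a universal constant $\beta_0$ such that every M\"obius covariant net with the split property satisfies $\Tr\,e^{-\beta L_0}<\infty$ for all $\beta\ge\beta_0$.
\end{theorem}

In particular, the eigenspaces of $L_0$ are finite dimensional. By~\eqref{eq:BDL}, $L^2$-nuclearity and hence modular nuclearity hold for $d\ge\beta_0$. The bounds of~\cite{HS} on the relative entanglement entropy therefore apply at large distances to every split net.

Both theorems follow from the next one.

\begin{theorem}\label{thm:Holder}
There is a universal constant $c$ with the following property. For every M\"obius covariant net with the split property and every $0<\epsilon\le 1/10$ there is a constant $C_\epsilon\ge1$ such that
\begin{equation}\label{eq:Holder}
\omega(X)\le C_\epsilon\,\omega_\otimes(X)^{1-\epsilon},\qquad
\omega_\otimes(X)\le C_\epsilon\,\omega(X)^{1-\epsilon}
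\end{equation}
whenever $e^{d/2}\ge c/\epsilon$ and $X\in\sM$ satisfies $0\le X\le1$.
\end{theorem}

A recent path integral computation~\cite{Jia} finds that the R\'enyi mutual information of integer order $k\ge3$ diverges for $1/\cosh(d/2)\ge\sin(\pi/k)$. This suggests that the relation between $\epsilon$ and $d$ is optimal up to the value of $c$.

\begin{remark}\label{rem:Huygens}
Consider a split vacuum net on compactified Minkowski space which is covariant under the conformal group of that space, and in which regions commute unless they contain lightlike separated points. The free Maxwell field in four dimensions is an example; for its split property see~\cite{BJ}. The double cones centred on the time axis form a net as in Sec.~\ref{sec:nets}. Take two double cones of radius $\ell$ at spatial distance $L\gg\ell$, and rescale to $L=1$. A fixed special conformal transformation sends their centres to $0$ and $\infty$, which both lie on the compactified time axis. It sends the two regions into double cones over intervals of length $O(\ell/L)$. Thms.~\ref{thm:Bell} and~\ref{thm:Holder} thus apply to these regions with $d\ge2\log(L/\ell)-\cst$
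\end{remark}

The tool for proving Thm.~\ref{thm:Holder} is a local exchange of two copies of the theory, to which we turn now.

\section{The local flip}
\label{sec:flip}

The split property allows one to implement the exchange of two copies locally, as shown by D'Antoni and Longo~\cite{DL}. The implementing operator is a bounded version of the pair of twist fields in the replica method~\cite{CCT}. We shall move it around the circle and continue analytically in its position.

On $\sH\otimes\sH$ we set $\tilde\Omega=\Omega\otimes\Omega$, $\tilde\omega=\omega\otimes\omega$ and $\tilde L=L_0\otimes1+1\otimes L_0$. We write $\sigma$ for the automorphism exchanging the two factors, so that $\tilde\omega\circ\sigma=\tilde\omega$. Fix $0<\delta\le\pi/32$ and a type I factor
\[
\sA\big(I(\pi/4)\big)\subset\sN\subset\sA\big(I(\pi/4+\delta)\big).
\]
Let $u\in\sN\bar\otimes\sN$ be the swap operator. It is a self-adjoint unitary with $u(a\otimes a')u=a'\otimes a$ for $a,a'\in\sN$. If $\rho$ is the density matrix of $\omega$ on $\sN$, then
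\begin{equation}\label{eq:kappa}
\kappa:=\tilde\omega(u)=\Tr\,\rho^2\in(0,1].
\end{equation}
For $|z|=1$ we put $u(z):=z^{\tilde L}u\,z^{-\tilde L}$.

Let $A,B$ be as in~\eqref{eq:position} with $s\le\delta$. For $X\in\sM$ we write $X_1:=X\otimes1$ and $X_2:=\iota(X)$, so that
\[
F_1:=\tilde\omega(X_1)=\omega(X),\qquad F_2:=\tilde\omega(X_2)=\omega_\otimes(X).
\]
The four arcs
\[
G_j:=\{e^{\ri\alpha}:|\alpha-j\pi/2|<\pi/4-2\delta\},\qquad j=0,1,2,3,
\]
cover the circle up to a set of length $16\delta$.

\begin{lemma}\label{lem:flip}
Conjugation by $u(z)$
\begin{enumerate}
\item[(a)] fixes $X_1$ and $X_2$ if $z\in G_1\cup G_3$,
\item[(b)] exchanges $X_1$ and $X_2$ if $z\in G_2$,
\item[(c)] maps $X_1$ to $\sigma(X_2)$ and $X_2$ to $\sigma(X_1)$ if $z\in G_0$.
\end{enumerate}
\end{lemma}
\textbf{Proof}: Conjugation by $u(z)$ exchanges the two copies of any observable in $zI(\pi/4)$. It fixes the observables in any interval disjoint from $zI(\pi/4+\delta)$. In case (a), both $A$ and $B$ are disjoint from $zI(\pi/4+\delta)$. In case (b), $A$ is disjoint from it and $B\subset zI(\pi/4)$. In case (c) the roles of $A$ and $B$ are reversed. This proves the claims for $X=ab$ with $a\in\sA(A)$, $b\in\sA(B)$. All maps involved are normal homomorphisms, so the claims hold on $\sM$.
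\QED

Let $\Lambda:=\{e^{\ri\alpha}:|\alpha|\le7\pi/8\}$, and let $U$ be the complement of $\Lambda$ in the Riemann sphere. Thus $U$ consists of the inside and the outside of the circle, joined along an arc contained in $G_2$. It does not depend on $\delta$.

\begin{proposition}\label{prop:g}
Let $0\le X\le1$. There is a holomorphic function $g$ on $U$, with continuous boundary values $g_{\rm in}$ and $g_{\rm out}$ on the two sides of $\Lambda$, such that
\begin{enumerate}
\item[(a)] $|g|\le1$, $g(0)=\kappa F_1$ and $g(\infty)=\kappa F_2$,
\item[(b)] $|g_{\rm in}|,|g_{\rm out}|\le\max(F_1,F_2)$ on each $G_j$,
\item[(c)] $|g_{\rm in}|\le F_1$ and $|g_{\rm out}|\le F_2$ on $G_1$.
\end{enumerate}
\end{proposition}
\textbf{Proof}: Define
\[
g(z):=\langle X_1\tilde\Omega,\,z^{\tilde L}u\tilde\Omega\rangle\quad(|z|<1),\qquad
g(z):=\langle u\tilde\Omega,\,z^{-\tilde L}X_2\tilde\Omega\rangle\quad(|z|>1).
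\]
The spectrum of $\tilde L$ consists of non-negative integers. Hence both functions are holomorphic, also at $0$ and $\infty$, are bounded by $1$, and are continuous up to the circle. Since $\ker\tilde L=\mathbb C\tilde\Omega$, we get (a). The boundary values are
\[
g_{\rm in}(z)=\tilde\omega\big(X_1u(z)\big),\qquad g_{\rm out}(z)=\tilde\omega\big(u(z)X_2\big).
\]
On $G_2$ they agree by Lemma~\ref{lem:flip}(b), so $g$ is holomorphic on $U$ by Morera's theorem. For $Y\ge0$ and a self-adjoint unitary $v$, the Cauchy--Schwarz inequality gives
\[
|\tilde\omega(vY)|=|\tilde\omega(Yv)|\le\tilde\omega(Y)^{1/2}\,\tilde\omega(vYv)^{1/2}.
\]
Together with Lemma~\ref{lem:flip}, this proves (b) and (c).
\QED

\section{Proof of the main theorems}

\textbf{Proof of Thm.~\ref{thm:Holder}}: Let $\nu$ be the harmonic measure of $U$ seen from $0$. It is a probability measure on the two sides of $\Lambda$, and by subharmonicity~\cite{Ransford}
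\begin{equation}\label{eq:sub}
\log|g(0)|\le\int\log|g|\,\mathrm d\nu .
\end{equation}
Let $h$ be the measure of the outer side of the arc $\{e^{\ri\alpha}:|\alpha-\pi/2|\le\pi/8\}\subset G_1$. This is a positive universal constant. Let $b$ be the measure of both sides of $S^1\setminus\bigcup_jG_j$. This set has length $16\delta$ and stays at angular distance at least $\pi/16$ from the endpoints of $\Lambda$. Away from those endpoints $\nu$ has a bounded density. Therefore $b/h\le c_0\delta$ for a universal $c_0$, which we take to be at least $2$. We now choose $\delta:=\epsilon/c_0$, so that $\delta\le\pi/32$. By~\eqref{eq:position} we have $s\le\pi e^{-d/2}$, so the condition $s\le\delta$ holds if we put $c:=\pi c_0$.

Suppose first that $F_1\ge F_2$. Inserting Prop.~\ref{prop:g} into~\eqref{eq:sub} gives
\[
\kappa F_1\le F_2^{\,h}\,F_1^{\,1-h-b}.
\]
Since $\kappa\le1$ and $F_2\le1$, it follows that
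\[
F_1\le\kappa^{-1/(h+b)}F_2^{\,h/(h+b)}\le\kappa^{-1/h}F_2^{\,1-\epsilon}.
\]
If $F_1\le F_2$ this inequality is trivial. So the first part of~\eqref{eq:Holder} holds with $C_\epsilon=\kappa^{-1/h}$. The reflection $z\mapsto1/\bar z$ preserves $U$, and exchanges $0$ with $\infty$ and the two sides of $\Lambda$. The same argument at $\infty$ therefore gives the second part.
\QED

From now on we fix $\epsilon=1/10$, and write $C:=C_{1/10}$ and $d_0:=2\log(10c)$. Then~\eqref{eq:Holder} holds for all $d\ge d_0$, and $d_0$ is universal. The next lemma turns~\eqref{eq:Holder} into a Hilbert space estimate. Its first step is a version of the smoothing argument of Datta and Renner~\cite{DR}.

\begin{lemma}\label{lem:L2}
Let $\Phi$ be a cyclic and separating unit vector for a von Neumann algebra $\mathscr R$, with state $\varphi_0$ and modular objects $\Delta,J$. Let $C\ge1$, and let $\varphi$ be a normal state with $\varphi(X)\le C\varphi_0(X)^{4/5}$ for all $0\le X\le1$. Then
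\[
|\varphi(X)|\le13\,C^{5/2}\,\|\Delta^{1/4}X\Phi\|\qquad\text{for all }X\in\mathscr R .
\]
\end{lemma}
\textbf{Proof}: For $K\ge1$ and $t\ge0$ we have $Ct^{4/5}-Kt\le C^5K^{-4}$. Hence the positive part $\chi$ of $\varphi-K\varphi_0$ has norm at most $C^5K^{-4}$. Let $\xi$ and $\eta$ be vectors representing $\varphi$ and $\chi$. Since $\varphi\le K\varphi_0+\chi$, the map $\sqrt K X\Phi\oplus X\eta\mapsto X\xi$ is a contraction intertwining the actions of $\mathscr R$. We extend it by zero on the orthogonal complement of its domain. Its two components are contractions $t_1,t_2\in\mathscr R'$, and
\[
\xi=\sqrt K\,t_1\Phi+t_2\eta .
\]
For self-adjoint $y\in\mathscr R'$ write $\psi_y(X):=\langle y\Phi,X\Phi\rangle$, and put $y_K:=Kt_1^*t_1$. Then $\psi_{y_K}$ is the vector functional of $\xi-t_2\eta$, so
\begin{equation}\label{eq:yK}
0\le y_K\le K,\qquad \|\varphi-\psi_{y_K}\|\le2\|\eta\|+\|\eta\|^2\le3C^5K^{-2}.
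\end{equation}
Next, $\Delta^{-1/2}y\Phi=JyJ\Phi$ and $JyJ\in\mathscr R$. Therefore $\|\Delta^{-1/4}y\Phi\|^2=\psi_y(JyJ)\le\|\psi_y\|\,\|y\|$, and
\begin{equation}\label{eq:interp}
|\psi_y(X)|\le\big(\|\psi_y\|\,\|y\|\big)^{1/2}\,\|\Delta^{1/4}X\Phi\| .
\end{equation}
By~\eqref{eq:yK}, $\varphi$ is the norm convergent sum of the functionals $\psi_y$ with $y=y_1$ and $y=y_{2^{j+1}}-y_{2^j}$, $j\ge0$. The product $\|\psi_y\|\,\|y\|$ is at most $1$ for the first of these, and at most $12\,C^52^{-j}$ for the others. Summing~\eqref{eq:interp} gives the claim.
\QED

\noindent\textbf{Proof of Thm.~\ref{thm:trace}}: For $a\in\sA(A)$ and $b\in\sA(B)$ put $\xi_a:=\Delta_A^{1/4}a\Omega$ and $\eta_b:=\Delta_B^{1/4}b\Omega$. These vectors form dense subspaces of $\sH$. Using $\Delta_{A'}=\Delta_A^{-1}$ and $\Delta_A^{1/4}a^*\Omega=J_A\xi_a$, we find
\begin{equation}\label{eq:form}
\omega(ab)=\langle J_A\xi_a,\,T\eta_b\rangle ,
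\end{equation}
with $T$ as in~\eqref{eq:BDL}. A bilinear form $(\xi,\eta)\mapsto\langle J_A\xi,T\eta\rangle$ extends to a bounded functional on $\sH\otimes\sH$ if and only if $T$ is a Hilbert--Schmidt operator. The norm of the functional is then $\|T\|_{\rm HS}$.

Take $d=d_0$. By Thm.~\ref{thm:Holder}, Lemma~\ref{lem:L2} applies to $\mathscr R=\iota(\sM)$, $\Phi=\tilde\Omega$ and $\varphi=\omega\circ\iota^{-1}$. For finite sums it gives
\[
\Big|\sum_i\omega(a_ib_i)\Big|\le13\,C^{5/2}\,\Big\|\sum_i\xi_{a_i}\otimes\eta_{b_i}\Big\| .
\]
So the functional is bounded, and
\begin{equation}\label{eq:trace}
\Tr\,e^{-2d_0L_0}=\|T\|_{\rm HS}^2\le169\,C^5 .
\end{equation}
This proves the theorem with $\beta_0=2d_0$.
\QED

\begin{lemma}\label{lem:norm}
For $d\ge d_0$, the restrictions of $\omega$ and $\omega_\otimes$ to $\sM$ satisfy
\[
\|\omega-\omega_\otimes\|\le13\,C^{5/2}e^{-(d-d_0)} .
\]
\end{lemma}
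\textbf{Proof}: Let $E_0$ be the projection onto $\Omega$. Replacing $T$ by $E_0$ in~\eqref{eq:form} gives $\omega_\otimes(ab)$, and $T-E_0=V_1(e^{-dL_0}-E_0)V_2$. We also have $\|(\Delta_A\otimes\Delta_B)^{1/4}\iota(X)\tilde\Omega\|\le\|X\|$. By Kaplansky's density theorem it follows that $\|\omega-\omega_\otimes\|\le\|e^{-dL_0}-E_0\|_{\rm HS}$. Now use~\eqref{eq:trace} and the fact that $L_0\ge1$ on $\Omega^\perp$.
\QED

\noindent\textbf{Proof of Thm.~\ref{thm:Bell}}: Let $d\ge d_0$. Below, $\cst$ denotes constants depending only on the net. We discard outcomes of probability zero and put
\[
p_x(a):=\omega(P^x_a),\qquad q_y(b):=\omega(Q^y_b),\qquad
r_{xy}(a,b):=\frac{\omega(P^x_aQ^y_b)}{p_x(a)\,q_y(b)} .
\]
Fix $x,y$, and let $\Pp$ and $\E$ refer to the product measure $p_x\otimes q_y$. For a set $S$ of pairs of outcomes, the operator $X=\sum_{(a,b)\in S}P^x_aQ^y_b$ satisfies $0\le X\le1$, and
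\[
\omega(X)=\E[r_{xy}1_S],\qquad\omega_\otimes(X)=\Pp(S).
\]
We apply the first part of~\eqref{eq:Holder} to $S=\{r_{xy}>t\}$ and the second part to $S=\{r_{xy}<1/t\}$. This gives
\[
\Pp(r_{xy}>t)\le C^{10}t^{-10},\qquad\Pp(r_{xy}<1/t)\le C^{10}t^{-9}.
\]
In particular $r_{xy}>0$, and $D_{xy}:=\max(r_{xy},1/r_{xy})-1$ satisfies $\E D_{xy}^8\le\cst$

Lemma~\ref{lem:norm}, applied to $\sum_{a,b}\mathrm{sgn}(r_{xy}(a,b)-1)P^x_aQ^y_b$, shows that $\E|r_{xy}-1|\le\cst e^{-d}$. For $0<t\le1$, the inequality $D_{xy}>t$ implies $|r_{xy}-1|>t/2$. By the Markov and Cauchy--Schwarz inequalities,
\[
\E D_{xy}^4\le t^4+\big(\E D_{xy}^8\big)^{1/2}\,\Pp(D_{xy}>t)^{1/2}\le t^4+\cst(e^{-d}/t)^{1/2}.
\]
With $t=e^{-d/9}$ we obtain $\E D_{xy}^4\le\cst e^{-4d/9}$. For a suitable $d_1\ge d_0$, this is at most $(32n^2)^{-13}$ whenever $d\ge d_1+60\log n$. Thm.~\ref{thm:LHV} in the Appendix then provides a density $\lambda\ge0$ with respect to $\prod_xp_x\prod_yq_y$ whose pair marginals are the $r_{xy}$. This is the required joint distribution.
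\QED

\noindent\textbf{Proof of Cor.~\ref{cor:CHSH}}: By isotony $\mathsf B$ is non-increasing, and by Thm.~\ref{thm:Bell} with $n=2$ it equals $1$ for large $d$. Summers and Werner~\cite{SW88} showed that an injective type III$_1$ factor in standard form and its commutant have maximal Bell correlation $\sqrt2$ in every normal state. This applies to $\sA(I)$ and $\sA(I')$. By Kaplansky's theorem, the four observables can be approximated strongly by self-adjoint contractions localized in intervals whose closures lie in $I$ and $I'$. Hence $\mathsf B(d)>1$ for some $d>0$.
\QED

\appendix
\section{A criterion for the existence of local hidden variables}

This appendix is purely classical. Let $p_1,\dots,p_n,q_1,\dots,q_n$ be strictly positive probability distributions on disjoint finite sets of outcomes. The symbols $\Pp$ and $\E$ refer to independent variables $a_x\sim p_x$ and $b_y\sim q_y$, and $\E_a$, $\E_b$ denote averages over a single variable.

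A \emph{table} is a family of real functions $t_{xy}(a,b)$ such that $\E_bt_{xy}(a,b)$ does not depend on $y$ and $\E_at_{xy}(a,b)$ does not depend on $x$. Every function $\lambda$ of all $2n$ variables defines a table
\[
(M\lambda)_{xy}(a,b):=\E[\lambda\mid a_x=a,\ b_y=b].
\]

\begin{theorem}\label{thm:LHV}
Let $r$ be a strictly positive table, $D_{xy}:=\max(r_{xy},1/r_{xy})-1$ and $\tau:=1/(32n^2)$. If $\E D_{xy}^4\le\tau^{13}$ for all $x,y$, then $r=M\lambda$ for some $\lambda\ge0$.
\end{theorem}
\textbf{Proof}: For an outcome $a$ of setting $x$ put $m(a)^2:=\sum_y\E_bD_{xy}(a,b)^2$, and define $m(b)$ in the same way. For each setting $\E m^4\le n^2\tau^{13}$, so
\begin{equation}\label{eq:tail}
\Pp(m\ge\mu)\le n^2\tau^{13}\mu^{-4}.
\end{equation}
Call an outcome \emph{rare} if $m>\tau^2$, and \emph{common} otherwise. For each setting, the rare outcomes have probability at most $n^2\tau^5$. Call a pair of common outcomes \emph{good} if $D_{xy}\le\tau$, and \emph{bad} otherwise. We construct $\lambda$ as a sum of three non-negative functions, which account for the rare outcomes, the bad pairs and the good pairs.

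\medskip
\emph{Step 1: rare outcomes.} We treat the rare outcomes of both observers one at a time, in order of non-increasing $m$, starting from $t=r$. Suppose that the current table satisfies $0\le t\le r$ and vanishes on all pairs containing an outcome already treated. By symmetry, let the next outcome be an outcome $a$ of the first observer, for setting $x$. Put $w:=\E_bt_{xy}(a,b)$, which does not depend on $y$. If $w=0$ there is nothing to do.

Otherwise we define a measure of total mass $p_x(a)w$ as follows. Set $a_x=a$. Draw the $b_y$ independently, with probabilities $q_y(b)t_{xy}(a,b)/w$. Then, for each $x'\ne x$, draw $a_{x'}$ from $p_{x'}$ conditioned on the set
\[
\big\{a'\text{ common}:\ D_{x'y}(a',b_y)\le2\sqrt n\,m(b_y)\text{ for all }y\big\}.
\]
By Chebyshev's inequality this set has probability at least $1-\frac14-n^2\tau^5\ge\frac12$. Let $\lambda_a$ be the density of this measure with respect to $\Pp$, and replace $t$ by $t-M\lambda_a$.

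All entries containing $a$ are now zero. Any other entry $(a',b)$ decreases by at most $2p_x(a)t_{xy}(a,b)$. It changes only if $a'$ is common and $r_{x'y}(a',b)\ge(1+2\sqrt n\,m(b))^{-1}$. Moreover, $t_{xy}(a,b)=0$ if $b$ has been treated, and otherwise $m(a)\ge\mu:=\max(m(b),\tau^2)$. So the total decrease of the entry $(a',b)$ caused by rare outcomes $a\ne a'$ of the first observer, divided by $r_{x'y}(a',b)$, is at most
\begin{align*}
2\big(1+2\sqrt n\,\mu\big)\sum_x\E_a\big[r_{xy}(a,b)\,1_{m(a)\ge\mu}\big]
&\le4\sqrt n\,(1+\mu)\cdot n(1+\mu)\cdot n\tau^{13/2}\mu^{-2}\\
&\le16\,n^{5/2}\tau^{5/2}\le\tau .
\end{align*}
Here we used the Cauchy--Schwarz inequality, the bound $(\E_ar_{xy}^2)^{1/2}\le1+m(b)$, and~\eqref{eq:tail}. The same bound holds for the second observer. Every entry therefore stays above $(1-2\tau)r$ until one of its members is treated, and it is zero from then on. This closes the induction.

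At the end we have $r=M\lambda_1+t$ with $\lambda_1\ge0$. The table $t$ vanishes on pairs with a rare member, and $(1-2\tau)r\le t\le r$ on all other pairs.

\medskip
\emph{Step 2: bad pairs.} Let
\[
W_{xy}:=\#\{\text{rare outcomes among }a_1,\dots,b_n\}+\sum_{(x',y')\ne(x,y)}(1+D_{x'y'})\,1_{D_{x'y'}>\tau}.
\]
If $D>\tau$, then $1+D\le2D^2\tau^{-2}\le2D^4\tau^{-4}$. Condition on $a_x=a$ and $b_y=b$, with $a,b$ common. The terms with $x'=x$ contribute at most $2m(a)^2\tau^{-2}\le2\tau^2$ to the expectation, and so do those with $y'=y$. Hence
\begin{equation}\label{eq:W}
\E[W_{xy}\mid a,b]\le2n^3\tau^5+4\tau^2+2n^2\tau^9\le5\tau^2 .
\end{equation}
The event $\sG_{xy}:=\{W_{xy}=0\}$ says that all outcomes are common and all pairs other than $(a_x,b_y)$ are good. Since $W_{xy}\ge1$ outside it, $\Pp(\sG_{xy}\mid a,b)\ge1-5\tau^2\ge\frac12$. Define
\[
\lambda_2:=\sum_{x,y}1_{(a_x,b_y)\text{ bad}}\;t_{xy}(a_x,b_y)\,\frac{1_{\sG_{xy}}}{\Pp(\sG_{xy}\mid a_x,b_y)}\ \ge0 .
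\]
The table $M\lambda_2$ vanishes on pairs with a rare member. On a bad pair only one term of the sum contributes, and $M\lambda_2=t$ there. If $(a_x,b_y)$ is good, then $\lambda_2\le2W_{xy}$, so $M\lambda_2\le10\tau^2\le\tau$ on good pairs. Thus $t':=t-M\lambda_2$ is supported on the good pairs, where $1-4\tau\le t'\le1+\tau$.

\medskip
\emph{Step 3: good pairs.} Every table $f$ is the table of a signed function, as is well known~\cite{AB}. Explicitly, let $f_x(a):=\E_bf_{xy}$, $f^y(b):=\E_af_{xy}$ and $\bar f:=\E f_{xy}$, and put
\[
Rf:=\sum_{x,y}f_{xy}(a_x,b_y)-(n-1)\sum_xf_x(a_x)-(n-1)\sum_yf^y(b_y)+(n-1)^2\bar f .
\]
Then $MRf=f$ and $\|Rf\|_\infty\le4n^2\|f\|_\infty$.

Let $\sG$ be the event that all $n^2$ pairs are good. By~\eqref{eq:W}, its conditional probability given any one good pair is at least $1-5\tau^2$. So the table $f^{(0)}:=t'-M1_\sG$ is supported on the good pairs and has norm at most $4\tau$. Define recursively
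\[
f^{(j+1)}:=f^{(j)}-M\big(1_\sG\,Rf^{(j)}\big).
\]
This table is again supported on the good pairs, and there it equals $M\big((1-1_\sG)Rf^{(j)}\big)$. Hence $\|f^{(j+1)}\|_\infty\le20n^2\tau^2\|f^{(j)}\|_\infty\le\frac12\|f^{(j)}\|_\infty$. The series $\psi:=\sum_jRf^{(j)}$ therefore converges, with $\|\psi\|_\infty\le32n^2\tau=1$, and $f^{(0)}=M(1_\sG\psi)$. It follows that $t'=M\lambda_3$ with $\lambda_3:=1_\sG(1+\psi)\ge0$.

The function $\lambda=\lambda_1+\lambda_2+\lambda_3$ has the required properties.
\QED

\end{document}
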